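# From localized eigenstates to slow entanglement growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localization is often defined through eigenstates, while its slow dynamics is derived from a complete set of local integrals of motion. We derive slow dynamics from the eigenstates themselves. If end-to-end eigenstate correlations of a random chain, averaged over the couplings of the end spins, decay with a length $\xi$ below an absolute threshold, then every product state gains entanglement at most $O(\xi\ln t)$. When all couplings are random, this condition is equivalent to a narrow logarithmic light cone. At any temperature, we also bound the entanglement velocity by the entanglement density of the eigenstates, so that an area law excludes ballistic growth. A driven chain with an area law and growth $t/(\ln t)^{1+\epsilon}$ shows that the area law alone cannot give much more. No assumption on level statistics is made.

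## 1. Introduction

Experiments on well isolated quantum systems follow the evolution of simple initial states. Usually these states entangle at a constant rate and soon look thermal. Strong disorder can prevent this [1], and in a many-body localized chain entanglement grows only logarithmically in time [2]. Theory often works instead with highly excited eigenstates, whose area law has been proposed as the definition of the phase [3]. Our goal is to find out what such static information implies about the dynamics.

Let us recall how the two descriptions are usually connected. The review of Altman and Vosk [4] characterizes localized eigenstates by an area law and by correlations of finite range $\xi$. It obtains the law $S(t)\sim\xi\ln t$ from an effective Hamiltonian of local integrals of motion [5], which is either postulated or generated by a renormalization group that neglects resonances.

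Much of this picture is now rigorous. Local integrals of motion imply a logarithmic light cone, which bounds the growth of entanglement [6,7]. Following Imbrie [8], they have been constructed at strong disorder under the assumption of limited level attraction [9,10], and without it for very singular bond distributions [10]. Borgnia et al. [10] deduce the area law, clustering in eigenstates and the logarithmic bound from a hierarchy of such integrals of motion. Dynamical localization is also known to imply clustering under suitable spectral conditions [11]. In all these results the properties of eigenstates are conclusions. The reverse implications we know of use the special structure of the XXZ chain in fixed energy intervals above its ground state [12].

We prove two reverse implications for general chains at nonzero energy density. The first starts from end-to-end correlations of the kind used numerically to detect system-wide resonances [13], and gives the logarithmic upper bound. The second starts from the entanglement entropy alone. It also applies below a mobility edge and at critical points with logarithmically entangled eigenstates, where a complete set of exponentially localized integrals of motion is not available.

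Section 2 states the results, Sections 3 and 4 prove them, and Section 5 describes what remains open.

## 2. Localized eigenstates and entanglement

Consider a finite open spin-1/2 chain

$$H=\sum_i u_i+\sum_i V_i,\qquad \|V_i\|\le J,$$

where $u_i$ acts on site $i$ and $V_i$ on sites $i,i+1$. For an interval $A$, let $H_A$ be the sum of the terms inside $A$. We cut the chain between sites $0$ and $1$ and call the left part $L$. The von Neumann entropy of a subsystem $X$ is $S(X)$, and an overbar denotes the disorder average. Constants $C$ may depend on the model, but never on time or on the length of the chain.

### 2.1 End-to-end correlations

Suppose that the pairs $(u_i,V_i)$ are independent and identically distributed, with $\overline{\|u_i\|}<\infty$. Fix $|\Delta|\le1$ and $W\ge1$ with $\overline{\|u_i\|}+J<5W$. Terminate the segment $M=\{1,\dots,n\}$ by two end spins:

$$\hat H=H_M+h\sigma^z_0+h'\sigma^z_{n+1}+g_LB_{0,1}+g_RB_{n,n+1},\qquad B_{i,j}=\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j+\Delta\sigma^z_i\sigma^z_j .$$

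The four end couplings are independent. The fields have density $e^{-|h|/W}/2W$, and $g_L,g_R$ are uniform on $[0,1]$. For an XXZ chain with these same distributions in the bulk, $\hat H$ is just the open chain of length $n+2$.

Let $|\alpha\rangle$ run over any eigenbasis of $\hat H$, and define

$$C_\alpha=\langle\sigma_0^z\sigma^z_{n+1}\rangle_\alpha-\langle\sigma_0^z\rangle_\alpha\langle\sigma^z_{n+1}\rangle_\alpha,\qquad \mathcal C_n=\mathbb E_{\rm ends}\,\frac1{2^{n+2}}\sum_\alpha|C_\alpha| .$$

Only the end couplings are averaged, so $\mathcal C_n$ still depends on the sample. Its dynamical counterpart is

$$\chi_n=\sup_{t\in\mathbb R}\ \max_{\mu,\nu}\ \frac{\|[\sigma_1^\mu(t),\sigma_n^\nu]\|}{(1+|t|)^2},$$

where the evolution is generated by $H_M$.

We say that the chain has *eigenstate length* $\xi$ if $\mathbb P(\mathcal C_n\le e^{-n/\xi})\to1$ as $n\to\infty$. It has *light cone length* $\zeta$ if $\mathbb P(\chi_n\le e^{-n/\zeta})\to1$. Both definitions allow rare thermal regions.

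**Theorem 1.** *There is an absolute constant $\xi_0>0$ with the following properties.*

*(a) A chain with eigenstate length $\xi\le\xi_0$ has light cone length $16\xi$. Moreover, for all $t\ge0$,*

$$\overline{\sup_\phi S(L)_{e^{-iHt}\phi}}\ \le\ 170\,\xi\ln(1+t)+C, \tag{1}$$

*where the supremum is over all product states.*

*(b) Suppose that $u_i$ and $V_i$ are combinations of a fixed finite list of operators, with independent coefficients $\lambda$ whose densities $p$ have $(1+|\lambda|)p(\lambda)$ bounded. Then a chain with light cone length $\zeta\le\xi_0$ has eigenstate length $21\zeta$.*

Part (a) covers the XXZ and Ising chains of Ref. [4], with bounded bonds. Part (b) shows that, for fully random couplings, the hypothesis of (a) follows from sufficiently localized integrals of motion.

To see this, suppose that $U^\dagger H_MU$ is within $\varepsilon$ of a sum of diagonal terms of range below $n/4$. Suppose also that conjugation by $U$ keeps the end spins of $M$ within $\varepsilon$ of operators on the outer quarters. The truncated operators then never overlap during the evolution, so $\chi_n\le C\varepsilon$. Under limited level attraction, Theorem 1 and Corollary 1 of Ref. [9] provide such a $U$ with probability tending to one, with $\varepsilon\le Cn\gamma^{cn}$ at small coupling $\gamma$.

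### 2.2 Entanglement of eigenstates

For the second result the disorder is arbitrary and may be absent. Fix an inverse temperature $\beta$. If $\beta\ne0$, assume also that $\|u_i\|\le J$.

For each finite interval $A$ choose an eigenbasis $\psi_a$ of $H_A$, with Gibbs weights $w_a$, and set

$$S_{\rm eig}(r)=\sup_{Y\subset A,\ |Y|\le2r}\ \overline{\sum_aw_aS(Y)_{\psi_a}} .$$

The supremum is over both intervals $Y$ and $A$. The area law means that $S_{\rm eig}$ is bounded.

Fix any product basis $|s\rangle$. As initial states take the normalized vectors $e^{-\beta H/2}|s\rangle$, with probabilities proportional to $\langle s|e^{-\beta H}|s\rangle$ [14]. At $\beta=0$ these are random product states. Let $S_\beta(t)$ be the entropy of $L$ at time $t$, averaged over these states and over the disorder.

**Theorem 2.** *For all integers $r\ge1$ and all $T\ge2$,*

$$\frac1{\ln T}\int_1^T\frac{S_\beta(t)}{t}\,\frac{dt}{t}\ \le\ C\left[\frac{1+S_{\rm eig}(r)}{r}+\frac{r\ln 2r}{\ln T}\right]. \tag{2}$$

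*Every infinite-volume limit of the function $S_\beta$ satisfies*

$$\limsup_{t\to\infty}\frac{S_\beta(t)}t\ \le\ C\liminf_{r\to\infty}\frac{S_{\rm eig}(r)}r . \tag{3}$$

*The constant depends only on $J$ and $\beta$. At $\beta=0$ both bounds also hold for time-periodic brickwork circuits.*

Thus ballistic growth requires volume-law eigenstates. Under an area law, the choice $r\approx(\ln T/\ln\ln T)^{1/2}$ bounds the mean rate in (2) by $C(\ln\ln T/\ln T)^{1/2}$ for large $T$. Eigenstates enter only through their Gibbs weights, so those at other energy densities are free to be thermal.

### 2.3 Locality estimates

Besides the standard entropy inequalities, we use three known facts.

- **Lieb–Robinson bound** [15]. Let $O$ be supported on an interval $I$. Dropping all terms of $H$ that reach farther than $k$ from $I$ changes $O(s)$ by at most $C|I|\,\|O\|e^{v|s|-k}$. Here $C$ and $v$ depend only on $J$.
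- **Incremental entangling bound** [16]. A Hamiltonian term $G$ on $k$ spins changes the entropy of any subsystem at a rate at most $Ck\|G\|$, also in the presence of ancillas.
- **Araki's estimate** [17]. Let all terms be bounded by $J$. Let $\rho$ and $\rho_0$ be the Gibbs states before and after deleting one or two bonds. Then $\eta=\rho^{1/2}\rho_0^{-1/2}$ has norm at most $C$, and lies within $Ce^{-k}$ of an operator supported within distance $k$ of those bonds. At $\beta=0$ we simply have $\eta=1$.

The first two facts give a familiar truncation of the dynamics near a cut (compare Ref. [18]).

**Lemma 1.** *Obtain $H_0$ from $H$ by deleting one bond, or two bonds a distance $2r$ apart. For $0\le\tau\le r/2v$,*

$$e^{-iH\tau}=e^{-iH_0\tau}\,Q\,u .$$

*Here $u$ is a product of one unitary for each deleted bond, acting on the $2r$ sites $B$ centered on that bond. The unitary $Q$ changes the entropy of any subsystem by at most $C$. For one bond, $u=e^{i(H_0)_B\tau}e^{-iH_B\tau}$.*

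*Proof.* Evolve each deleted bond with $H_0$ restricted to the $2k$ sites centered on it, and call the sum $V^k(s)$. For $k\ge r$ and $s\le\tau$ we have $\|V^{k+1}(s)-V^k(s)\|\le Ce^{-k/2}$.

Let $u(s)$ be generated by $V^r(s)$. Then $u(s)^\dagger e^{iH_0s}e^{-iHs}$ is generated by $\sum_{k\ge r}u(s)^\dagger[V^{k+1}(s)-V^k(s)]u(s)$. Conjugating this generator by $u=u(\tau)$ gives a generator for $Q$, whose $k$th term acts on at most $8k$ spins. The entropy change is therefore at most $C\tau\sum_{k\ge r}ke^{-k/2}\le C$. ∎

## 3. Resonances and the logarithmic law

If a signal can cross a segment, the segment mediates a process that flips both end spins. For suitable end fields this process is resonant, and it then leaves a correlation in some eigenstate. Averaging over the end couplings finds these resonances, in the spirit of spectral averaging for one particle [19]. We now make this quantitative in a way that tolerates arbitrary degeneracies.

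In this section $d=2^n$, and $X\lesssim Y$ means $X\le Ce^{cn}Y$ with an absolute constant $c$.

### 3.1 From correlations to commutators

**Proposition 1.** *Every Hamiltonian $H_M$ with $\|H_M\|\le5Wn$ satisfies $\chi_n\lesssim\mathcal C_n^{1/15}$.*

*Proof.* Fix signs $s,s'=\pm1$. Give the left end spin the label $\nu=1$ if $\sigma_0^z=s$, and $\nu=0$ otherwise. Define $\nu'$ in the same way on the right.

Write $\hat H=H^{(0)}+F$, where $F$ contains the terms that flip an end spin. After subtracting a constant, $H^{(0)}$ acts in the sector $(\nu,\nu')$ as

$$H_{\nu\nu'}+\nu\omega+\nu'\omega',\qquad \omega=2sh,\quad\omega'=2s'h',\quad\|H_{\nu\nu'}-H_M\|\le g_L+g_R .$$

The flips $0\to1$ come with the operators $g_LO$ and $g_RO'$, where $O=\sigma_1^x-is\sigma_1^y$ and $O'=\sigma_n^x-is'\sigma_n^y$ have norm $2$.

Let $\mathcal L=[H_M,\,\cdot\,]$, and let $\mathcal B$ be its spectrum, which consists of at most $d^2$ level differences. Define

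$$Y(z)=(z+\mathcal L)^{-1}O,\qquad G(z)=[Y(z),O'] .$$

If two Hermitian matrices $A,B$ have spectra a distance $\delta$ apart, then $\|X\|\le(\pi/2\delta)\|AX-XB\|$ for every $X$ [20]. Hence, for real $\omega$,

$$\|Y(\omega)\|\le\frac{\pi}{{\rm dist}(\omega,\mathcal B)},\qquad\|G(\omega)\|\le\frac{4\pi}{{\rm dist}(\omega,\mathcal B)} . \tag{4}$$

Put $\Omega=10Wn+1$ and let $0<\delta\le1/2$. Call $\omega\in[-\Omega,\Omega]$ *regular* if ${\rm dist}(\omega,\mathcal B)\ge\delta$. We first show that

$$\int_{\rm regular}\|G(\omega)\|^6\,d\omega\ \lesssim\ \delta^{-9}\,\mathcal C_n . \tag{5}$$

**Tuning to resonance –** Fix a regular $\omega$ with $G(\omega)\neq0$. Set

$$j=\|G(\omega)\|/d,\qquad g=\epsilon j\delta^2,$$

where $\epsilon$ is a sufficiently small absolute constant. By (4), $j\delta\le4\pi/d$, so $g/\delta$ is small. Restrict $g_L$ and $g_R$ to $[g/2,g]$. Then $\|F\|\le4g$.

There are normalized eigenvectors $a$ of $H_{00}$ and $b$ of $H_{11}$, with eigenvalues $E$ and $e_b$, such that $|\langle b|G(\omega)|a\rangle|\ge j$. They do not depend on $\omega'$. Restrict $\omega'$ so that the detuning $\theta=e_b+\omega+\omega'-E$ satisfies $|\theta|\le g^2/\delta$.

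In the two odd sectors $(1,0)$ and $(0,1)$, the resolvent $R=(E-H^{(0)})^{-1}$ equals

$$R_{10}=(E-\omega-H_{10})^{-1},\qquad R_{01}=(e_b+\omega-\theta-H_{01})^{-1}.$$

Regularity of $\omega$ bounds both by $2/\delta$.

Place $a$ and $b$ in their sectors, and put $\tilde a=a+RFa$ and $\tilde b=b+RFb$. The corrections have norm at most $8g/\delta$, and

$$(\hat H-E)\tilde a=FRFa,\qquad(\hat H-E)\tilde b=\theta b+FRFb .$$

Both right-hand sides lie in the even sectors and have norm at most $\kappa=33g^2/\delta$. In particular,

$$\mathcal M:=\langle\tilde b|\hat H-E|\tilde a\rangle=g_Lg_R\,\langle b|O'R_{10}O+OR_{01}O'|a\rangle .$$

Now use $O=(\omega+H_M)Y-YH_M$, with $Y=Y(\omega)$, and replace $H_M$ by the appropriate sector Hamiltonians. By (4), $R_{10}Oa=-Ya$ and $\langle b|OR_{01}=\langle b|Y$, up to errors bounded by an absolute constant times $g/\delta^2=\epsilon j$. The last matrix element is thus within $j/2$ of $\langle b|G(\omega)|a\rangle$, and

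$$|\mathcal M|\ge g^2j/8 . \tag{6}$$

**Hybridization of eigenstates –** Expand

$$\mathcal M=\sum_\alpha(E_\alpha-E)\langle\tilde b|\alpha\rangle\langle\alpha|\tilde a\rangle .$$

By Cauchy–Schwarz, the states with $|E_\alpha-E|>\delta/4$ contribute at most $4\kappa^2/\delta\le g^2j/16$.

A prime will denote sums over the remaining states. Let $p_{\nu\nu'}$ be the sector weights of such a state, and put $\mu_\alpha=\min(p_{00},p_{11})$. If the minimum is $p_{11}$, we use

$$|\langle\tilde b|\alpha\rangle|\le\mu_\alpha^{1/2}+|\langle RFb|\alpha\rangle|$$

and attach the factor $E_\alpha-E$ to $\tilde a$. Otherwise we exchange the roles of $a$ and $b$. Cauchy–Schwarz and (6) then give

$$\frac{g^2j}{16}\le2\kappa\left[\Big({\sum_\alpha}'\mu_\alpha\Big)^{1/2}+\frac{8g}\delta\right].$$

Since $g/\delta=\epsilon j\delta$, it follows that $\sum'_\alpha\mu_\alpha\ge c_1j^2\delta^2$ with an absolute $c_1>0$.

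For these states the eigenvalue equation bounds the odd component: $p_{01}+p_{10}\le(16g/\delta)^2$. In particular $\max(p_{00},p_{11})\ge1/4$. Using $|C_\alpha|=4|p_{00}p_{11}-p_{01}p_{10}|$ and $j\delta\le4\pi/d$, we obtain

$$\sum_\alpha|C_\alpha|\ \ge\ {\sum_\alpha}'\mu_\alpha-4d\,(16g/\delta)^4\ \ge\ \tfrac12c_1j^2\delta^2 .$$

The restriction on the bonds has probability $g^2/4$. The allowed interval of $\omega'$ has length $2g^2/\delta$ and lies in $[-2\Omega,2\Omega]$. The joint density of $(\omega,\omega')$ there is at least $e^{-17n}/16W^2$. Finally $g^4j^2\delta=\epsilon^4j^6\delta^9$. Integration over regular $\omega$ proves (5).

**Return to the time domain –** Consider the fractional moment

$$I=\frac1\pi\int_{-\Omega}^{\Omega}\frac{\|G(\omega)\|^{1/2}}{\sqrt{\Omega^2-\omega^2}}\,d\omega .$$

Frequencies that are not regular lie at least $1/2$ from $\pm\Omega$. By (4) they contribute at most $Cd^2\delta^{1/2}$. On the regular set we apply (5) and Hölder's inequality with exponents $12$ and $12/11$. This gives

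$$I\lesssim\delta^{1/2}+(\delta^{-9}\mathcal C_n)^{1/12}.$$

Choose $\delta=\mathcal C_n^{1/15}/2$, or let $\delta\to0$ if $\mathcal C_n=0$. Then $I^2\lesssim\mathcal C_n^{1/15}$.

Substitute $z=\Omega(w+w^{-1})/2$. Each matrix element of $G$ becomes a rational function of $w$, analytic in the open unit disc, with at most simple poles on the circle. It belongs to the Hardy space $H^{1/2}$, so the square root of its modulus is bounded by the Poisson integral of its boundary values [21]. Hence

$$\|G(z)\|\le\frac{4I^2}{(1-|w|)^2}.$$

On the ellipse $|w|=\exp[-1/(1+\Omega|t|)]$ we have $|z|\le2\Omega$ and $|e^{-izt}|\le e^2$. The ellipse encloses $\mathcal B$, so

$$\|[O(t),O']\|=\left\|\frac1{2\pi i}\oint e^{-izt}G(z)\,dz\right\|\le C\Omega(1+\Omega|t|)^2I^2\lesssim(1+|t|)^2\,\mathcal C_n^{1/15}.$$

The four choices of $s,s'$ give this bound for $\sigma^x$ and $\sigma^y$ at both ends. The product rule for commutators extends it to $\sigma^z=-i\sigma^x\sigma^y$. ∎

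### 3.2 From commutators to entanglement entropy

A segment with small $\chi_n$ remains a barrier whatever is attached to it. The argument is a standard use of the interaction picture (compare Ref. [7]).

**Lemma 2.** *Let a segment $M$ separate the parts $M_-$ and $M_+$ of a longer chain. Obtain $H_0$ by deleting the two bonds adjacent to $M$. There are unitaries $U_\pm$ on $M\cup M_\pm$ such that*

$$\|e^{-iHt}-e^{-iH_0t}U_-U_+\|\le C(1+|t|)^4\chi_n . \tag{7}$$

*Consequently, operators $A_\pm$ on $M_\pm$ satisfy $\|[A_-,A_+(t)]\|\le C(1+|t|)^4\chi_n\|A_-\|\|A_+\|$.*

*Proof.* Let $V_\pm(s)$ be the deleted bonds evolved with $H_0$, and let them generate $U_\pm(s)$. Expanding each bond in the Pauli operators of its site in $M$ gives $\|[V_-(s'),V_+(s)]\|\le C(1+|t|)^2\chi_n$ for $s,s'$ between $0$ and $t$.

The generator of $U_-^\dagger e^{iH_0s}e^{-iHs}$ is $U_-^\dagger V_+(s)U_-$, which is therefore within $C(1+|t|)^3\chi_n$ of $V_+(s)$. Integrating gives (7). Under the approximate evolution $A_+$ stays in $M\cup M_+$, which gives the second claim. ∎

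*Proof of Theorem 1(a).* By the law of large numbers, $\|H_M\|\le5Wn$ with probability tending to one. Proposition 1 then gives $\chi_n\le Ce^{cn-n/15\xi}$ with probability tending to one. If $\xi_0<1/(240c)$, the chain has light cone length $\zeta=16\xi$.

Given $t$, take $n=\max(n_0,\lceil5\zeta\ln(1+t)\rceil)$ with a sufficiently large constant $n_0$. Divide the positive integers into consecutive segments of length $n$. Each has $\chi_n\le(1+t)^{-5}$ independently, with probability at least $1/2$. Let the first such segment be $M$, the $k$th one. Then $\overline k\le2$.

By Lemma 1 we may restrict the chain to the $r=1+\lceil2vt\rceil$ sites on each side of the cut, at an entropy cost $C$. If $M$ does not fit in the restricted chain, fewer than $kn$ sites lie to the right of the cut, and $S(L)\le kn\ln2$.

Otherwise apply the approximate evolution in (7) to a product state. After $U_+$ the part $M_-$ is still pure, so $S(M_-\cup M)\le n\ln2$. The remaining two factors preserve this entropy. As $M_-\cup M$ consists of $L$ and $kn$ further sites, we get $S(L)\le(k+1)n\ln2$. The error in (7) is at most $C/(1+t)$. By the Fannes inequality it changes the entropy of the $r$ left sites by at most $C$.

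The average is therefore at most $3n\ln2+C$. Since $3\cdot5\cdot16\ln2<170$, this proves (1). ∎

### 3.3 The converse

To go back from dynamics to eigenstates we must control small energy denominators. It is enough to control their ratio to local matrix elements, which needs no information on level statistics.

**Lemma 3.** *Let $H_1$ and $O$ be Hermitian $D\times D$ matrices. There is a function $f\ge0$ with $\int_{\mathbb R}f\le4D^4$ such that, for all but finitely many $\lambda$, every eigenbasis of $H(\lambda)=H_1+\lambda O$ satisfies*

$$|O_{\alpha\alpha'}|\le f(\lambda)\,|E_\alpha-E_{\alpha'}|\qquad(\alpha\ne\alpha').$$

*Proof.* Let $p(E,\lambda)$ be the square-free part of $\det(E-H(\lambda))$. It is real, monic in $E$, and of total degree at most $D$. Except at finitely many $\lambda$, its roots $E_k$ are simple. The spectral projections are then

$$P_k=\frac{q(E_k,\lambda)}{\partial_Ep(E_k,\lambda)},\qquad q(E,\lambda)=\frac{p(E,\lambda)-p(H(\lambda),\lambda)}{E-H(\lambda)},$$

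where $q$ is a matrix polynomial of total degree below $D$. Differentiating $HP_k=E_kP_k$ gives $(O-E_k')P_k=(E_k-H)P_k'$. So the stated inequality holds with $f=\sum_k\|P_k'\|$.

Let $q_*$ be the real or imaginary part of one entry of $q$. The corresponding part of $P_k$ equals $y$ only where $p=q_*-y\,\partial_Ep=0$. No irreducible factor of $p$ divides $\partial_Ep$, so these two polynomials are coprime for all but finitely many $y$. By Bézout's theorem they then have at most $D^2$ common zeros.

Integrating this count over $y\in[-1,1]$ bounds the total variation of that entry, summed over $k$, by $2D^2$. There are $2D^2$ real entries. ∎

*Proof of Theorem 1(b).* Put $D=4d$, $Z=\sigma_0^z$ and $Z'=\sigma_{n+1}^z$. Apply Lemma 3 to each coefficient $\lambda_l$ of $\hat H$, holding the others fixed, and define

$$\Lambda=\sum_l(1+|\lambda_l|)(1+f_l).$$

The assumption on the densities gives $\mathbb E\Lambda\le CnD^4$.

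Let $x=\lceil n/2\rceil$, and let $K=\hat H_{[0,x]}$ be the energy of the left half. Then $\|K\|$ and $\|\hat H-K\|$ are at most $C\Lambda$. The off-diagonal elements of $K$ and $Z$ are at most $\Lambda|E_\alpha-E_{\alpha'}|$. The time average of $K$ over $[0,T]$ is therefore within $2D\Lambda/T$ of its diagonal part, whose entries we call $K_\alpha$.

Consider the event that the commutator quantities of both segments $[1,x-1]$ and $[x+1,n]$ are at most $\chi=e^{-(n/2-1)/\zeta}$. It depends only on the bulk couplings, and its probability tends to one. On this event apply Lemma 2 to the pairs $(K,Z')$ and $(Z,\hat H-K)$, and average over time with $T=\chi^{-1/5}$. We obtain

$$|K_\alpha-K_{\alpha'}|\,|Z'_{\alpha'\alpha}|\le\varepsilon,\qquad|(E_\alpha-K_\alpha)-(E_{\alpha'}-K_{\alpha'})|\,|Z_{\alpha\alpha'}|\le\varepsilon,$$

with $\varepsilon=CD\Lambda\chi^{1/5}$. Together these give $|E_\alpha-E_{\alpha'}|\,|Z_{\alpha\alpha'}Z'_{\alpha'\alpha}|\le2\varepsilon$. Combining this with the bound on $Z_{\alpha\alpha'}$ yields $|Z_{\alpha\alpha'}Z'_{\alpha'\alpha}|^2\le2\Lambda\varepsilon$ for $\alpha\neq\alpha'$. Hence

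$$|C_\alpha|=\Big|\sum_{\alpha'\ne\alpha}Z_{\alpha\alpha'}Z'_{\alpha'\alpha}\Big|\le CD^{3/2}\Lambda\,\chi^{1/10}.$$

The expectation of $\mathcal C_n$ on our event is thus $\lesssim e^{-n/20\zeta}$. If $\xi_0$ is small enough, Markov's inequality gives $\mathcal C_n\le e^{-n/21\zeta}$ with probability tending to one. ∎

## 4. Dynamics under an area law

We now turn to Theorem 2. Entanglement cannot flow quickly through a region that stays nearly pure. Preparing an eigenstate in a window around the cut makes the region nearly pure, at an entropy cost proportional to the window. Causality protects this state only for a time proportional to the window, which by itself gains nothing. The main step is to show that, for most window sizes, the state survives much longer.

Fix $r$ and put $\tau=r/2v$. All intervals below are intersected with the chain.

### 4.1 Flow through a region of low entropy

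Let $Y_1=[-r+1,0]$, $Y_2=[-r+1,r]$ and $Y_3=[-2r+1,0]$.

**Lemma 4.** *Let $X$ consist of $L$ and any ancillas. In any state, the entropies at times $0$ and $\tau$ satisfy*

$$S_\tau(X)-S_0(X)\le S_0(Y_1)+S_0(Y_2)+S_\tau(Y_3)+C .$$

*Proof.* Apply Lemma 1 to the two bonds at the ends of $Y_3$, and write $S'$ for entropies after $u$. The evolution under $H_0$ preserves the entropies of $X$ and $Y_3$. So $S_\tau(X)\le S'(X)+C$ and $S'(Y_3)\le S_\tau(Y_3)+C$.

One factor of $u$ acts on $Y_2$, and the other acts inside $X\setminus Y_1$. Thus $u$ preserves the entropies of these two disjoint sets. Subadditivity and the Araki–Lieb inequality give

$$S'(X)\le S_0(X\setminus Y_1)+S'(Y_1)\le S_0(X)+S_0(Y_1)+S'(Y_1).$$

Since $Y_1=Y_2\cap Y_3$, strong subadditivity gives $S'(Y_1)\le S_0(Y_2)+S'(Y_3)$. ∎

### 4.2 Proof of Theorem 2

**Purification –** Let $\rho$ be the Gibbs state. Introduce a reference copy of the chain, whose subsystems carry a tilde, and set

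$$\Psi_t=(e^{-iHt}\rho^{1/2}\otimes1)\sum_s|s\rangle|s\rangle,\qquad\mathcal S(t)=S(L\tilde L)_{\Psi_t}.$$

Measuring the reference in the product basis produces the ensemble of Section 2.2. Local measurements do not increase entanglement on average, so $S_\beta(t)\le\overline{\mathcal S(t)}$.

By Araki's estimate at the cut, $\Psi_0$ is within $Ce^{-k}$ of a vector of Schmidt rank $4^k$, for every $k$. Hence $\mathcal S(0)\le C$, and the incremental entangling bound gives $\mathcal S(t)\le C(1+t)$.

**Measuring a window –** Let $N=2^k$ with $k\ge0$, and let $m$ be the power of two with $r\le m<2r$. Take $A=[-4Nr+1,4Nr]$, and let $P_a$ project onto the eigenstate $\psi_a$ of $H_A$.

Measure the transposed projections $P_a^{\mathsf T}$ on $\tilde A$. This commutes with the evolution. Call the outcome probabilities $p_a$, and write $S^a_t$ for entropies conditioned on the outcome.

Take $X=L\tilde L\setminus\tilde A$. Its entropy differs from $\mathcal S(t)$ by at most $|A|\ln2$. Its state is a mixture of $2^{|A|}$ conditional states, so

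$$0\le S_t(X)-\sum_ap_aS_t^a(X)\le|A|\ln2 .$$

For $t<mN\tau$, apply Lemma 4 to each outcome and each full step of length $\tau$. The last incomplete step costs at most $C\tau$. We find

$$\mathcal S(t)\le CNr+CmN+\sum_{i=1}^3\ \sum_{j<mN}\ \sum_ap_aS^a_{j\tau}(Y_i). \tag{8}$$

Fix one of the three blocks $Y$, and let $\rho^a_Y$ be the reduced state of $\psi_a$ on it. Define

$$K_a=-\ln\frac{\rho_Y^a+2^{-|Y|}}2,\qquad K=\sum_aK_a\otimes P_a^{\mathsf T}.$$

Then $0\le K\le Cr$ and $\langle\psi_a|K_a|\psi_a\rangle\le S(Y)_{\psi_a}+\ln2$.

Let $\varphi_s$ be the reduced state of $\Psi_s$ on $Y_2\cup Y_3$ together with the entire reference. Each $e^{-K_a}$ is a density matrix on $Y$, so positivity of the relative entropy gives

$$\sum_ap_aS_s^a(Y)\le{\rm tr}\,\varphi_sK . \tag{9}$$

**Short times –** Let $s\le N\tau$. Delete the two bonds at the ends of $A$, and write $\rho^{1/2}=\eta\rho_0^{1/2}$.

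The evolutions of $K_a^{1/2}$ under $H$ and under $H_A$ are both within $Cr^{3/2}e^{-Nr/2}$ of its evolution on $[-3Nr+1,3Nr]$. The operator $\eta$ is within $Ce^{-Nr}$ of an operator supported outside this interval. Therefore

$$\big\|K_a^{1/2}(s)\,\eta-\eta\,e^{iH_As}K_a^{1/2}e^{-iH_As}\big\|\le C .$$

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Using $\|\rho_0^{1/2}P_a\|_2^2=w_a$ and the stationarity of $\psi_a$ under $H_A$, we obtain

$${\rm tr}\,\varphi_sK=\sum_a\|K_a^{1/2}(s)\,\eta\,\rho_0^{1/2}P_a\|_2^2\le C\Big[1+\sum_aw_aS(Y)_{\psi_a}\Big]. \tag{10}$$

**Long times –** We extend (10) by a pigeonhole argument over time scales. An analogous argument over length scales appears in proofs of area laws [22].

Since $\rho$ commutes with $H$, evolving the chain in $\Psi_0$ is the same as evolving the reference with $H^{\mathsf T}$. A time shift therefore acts on $\varphi_s$ as a unitary on the reference, and the reference marginal is always $\rho^{\mathsf T}$.

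Put $\Phi_N=N^{-1}\sum_{j<N}\varphi_{j\tau}$. By concavity, $S(\Phi_{2N})\ge S(\Phi_N)$. As $Y_2\cup Y_3$ has at most $3r$ sites, $|S(\Phi_N)-S(\rho)|\le3r\ln2$. The increments

$$\Gamma_k=S(\Phi_{2mN})-S(\Phi_N),\qquad N=2^k,$$

are thus nonnegative, and

$$\sum_{k\ge0}\Gamma_k\le6r\ln(2m)\le Cr\ln2r . \tag{11}$$

Let $\Phi^{(l)}$ be $\Phi_N$ shifted by the time $lN\tau$. These states all have the same entropy, and $\Phi_{2mN}$ is their mean over $0\le l<2m$. So $\Gamma_k$ is the mean of the relative entropies $D(\Phi^{(l)}\|\Phi_{2mN})$.

We use the Bures distance, which is the minimal distance between purifications. Its square is at most the relative entropy. Let $b_l$ be the distance between $\Phi^{(0)}$ and $\Phi^{(l)}$. By unitary invariance and the triangle inequality,

$$\frac1{4m^2}\sum_{l,l'<2m}b_{|l-l'|}^2\le4\Gamma_k .$$

Each lag $1\le l<m$ occurs at least $2m$ times in this sum, so $m^{-1}\sum_{l<m}b_l^2\le8\Gamma_k$.

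Applying $K^{1/2}$ to optimal purifications gives ${\rm tr}\,\Phi^{(l)}K\le2\,{\rm tr}\,\Phi^{(0)}K+2\|K\|b_l^2$. Averaging over $l<m$, we get

$${\rm tr}\,\Phi_{mN}K\le2\,{\rm tr}\,\Phi_NK+Cr\,\Gamma_k . \tag{12}$$

**The growth rate –** Insert (9), (10) and (12) into (8), and average over the disorder. For $2^{k-1}m\tau\le t<2^km\tau$ this gives

$$\frac{S_\beta(t)}t\le C\left[\frac{1+S_{\rm eig}(r)}r+\overline{\Gamma_k}\right]. \tag{13}$$

Integrate against $dt/t$ and use (11). The initial range $1\le t<m\tau/2$ contributes at most $C\ln2r$. This proves (2).

For (3), fix $r$ and pass to a subsequence of volumes along which every $\overline{\Gamma_k}$ converges. The limits are summable by (11), so they tend to zero as $k\to\infty$. Let $t\to\infty$ in (13), and then take the lower limit in $r$.

For a brickwork circuit at $\beta=0$, let $\psi_a$ be eigenvectors of the circuit restricted to $A$, and round times down to whole periods. For $r\ge3$ take $\tau=\lfloor r/3\rfloor$. Light cones are exact, so Lemma 1 holds with $Q=1$, and the rest of the proof is unchanged. For $r<3$, (2) follows from $S_0(t)\le Ct$. ∎

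### 4.3 Limitation of the area law

One might hope to improve Theorem 2 to a logarithmic bound. In its stated generality, not even a power of $t$ can be gained. Our example uses the observation of Gopalakrishnan and Zakirov [23] that short classical orbits give weakly entangled eigenstates.

**Proposition 2.** *For every $\epsilon>0$ there is a periodic brickwork circuit with stationary disorder for which $S_{\rm eig}$ is bounded, while product states in the $x$ basis have*

$$S_0(t)\ge\frac{c\,t}{(\ln t)^{1+\epsilon}}\qquad(t\ge2).$$

*Proof.* Divide the line into blocks by a stationary renewal process. Let a block have length $\ell\ge2$ with probability proportional to $\ell^{-2}(\ln\ell)^{-2-\epsilon}$. The block containing a given site then has length distribution proportional to $\ell^{-1}(\ln\ell)^{-2-\epsilon}$, so $\overline{\ln\ell}<\infty$ for that block.

On each bond inside a block apply a controlled-$Z$ gate followed by a swap. Apply no gates between blocks. A period consists of the even layer followed by the odd layer.

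In one period the spins of a block are permuted by a product of all its adjacent transpositions, each used once. This is an $\ell$-cycle. Each $z$ configuration therefore returns, up to a phase, after $\ell$ periods. Diagonalizing on the span of each orbit gives eigenstates of Schmidt rank at most $\ell$ across any bipartition. The same holds for truncated blocks. An interval cuts at most two blocks, so $S_{\rm eig}(r)\le2\,\overline{\ln\ell}$.

With probability at least $c(\ln t)^{-1-\epsilon}$, a single block extends $5t$ sites on both sides of the cut. An $x$-basis state evolves into a graph state, up to single-site unitaries, with an edge for each pair of spins that have met an odd number of times. Its entanglement is $\ln2$ times the binary rank of the adjacency matrix across the cut [24].

Spins starting on even sites move right by $2t$, and those starting on odd sites move left by $2t$. Let $x$ and $x'$ range over the $2t-1$ even integers in $[-2t+2,2t-2]$. The spin from $x$ ends to the right of the cut, and the spin from $x'+1$ ends to its left. They have met once if $x'\ge x$, and not at all otherwise. This submatrix is triangular with unit diagonal, so the entropy is at least $(2t-1)\ln2$. ∎

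## 5. Open questions

**The threshold –** The constant $\xi_0$ is small, because Proposition 1 pays powers of the Hilbert space dimension. We do not know whether Theorem 1 holds for every finite $\xi$. The proof also uses rare values of the end couplings, and it is open whether their typical values would suffice.

**The optimal rate –** Under an area law, Theorem 2 gains roughly a factor $(\ln t)^{1/2}$ over ballistic growth on most time scales. The example loses a factor $(\ln t)^{1+\epsilon}$, so the optimal power of the logarithm is undetermined. The example is also driven and has correlated disorder. Static chains with independent couplings may obey a stronger bound.

**Existence of the phase –** Our results are implications between properties of a chain. They do not establish localization in a particular model without level attraction. They also give only upper bounds on entanglement, as they must, since the hypotheses include chains of decoupled spins.

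## 6. Conclusions

Slow entanglement growth can be derived from eigenstates without assuming integrals of motion. Sufficiently fast decay of one equal-time correlation function gives the upper bound $O(\xi\ln t)$ for all product states. When all couplings are random, this decay is equivalent to a narrow logarithmic light cone. The area law forces the entanglement velocity to vanish at any temperature where it holds, but in a driven chain it is compatible with almost linear growth.
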